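\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{ques}[lem]{Question}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rk}[lem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\let\epsilon\varepsilon
\let\phi\varphi
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sn}[1]{\|#1\|_{\bullet}}

\title[Homomorphisms of Varopoulos algebras]{Homomorphisms of Varopoulos algebras and power bounded Schur multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

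\begin{document}

\begin{abstract}
Let $V(X,Y)=C(X)\widehat\otimes C(Y)$ be the Varopoulos algebra of two
compact Hausdorff spaces. We determine all homomorphisms between such
algebras, with no restriction on the spaces or on the norm. The unital
ones are induced by the continuous maps whose coordinates are piecewise
functions of one variable, the pieces being the supports of finitely
many idempotent Schur multipliers. We deduce this from a theorem of
Beurling--Helson type: a Schur multiplier with unimodular entries is
power bounded if and only if it is piecewise of the form $a(x)b(y)$. We
also describe the bounded Boolean algebras of Schur idempotents which
arise from partitions, and the homomorphisms into $V(X,Y)$ from the
Fourier algebra of a compact abelian group. For connected spaces, one
piece always suffices.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

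Let $X$ and $Y$ be non-empty compact Hausdorff spaces. The Varopoulos
algebra~\cite{varopoulos} is the projective tensor product
\[ V(X,Y)=C(X)\widehat\otimes C(Y). \]
It consists of the functions $F(x,y)=\sum_k f_k(x)g_k(y)$, where $f_k$
and $g_k$ are continuous and $\sum_k\|f_k\|_\infty\|g_k\|_\infty<\infty$,
and $\|F\|_V$ is the infimum of these sums. This is a semisimple unital
commutative Banach algebra with character space $X\times Y$. Hence every
unital homomorphism $V(Z,W)\to V(X,Y)$ is bounded and has the form
\[ F\mapsto F\circ\theta,\qquad
   \theta=(\alpha,\beta)\colon X\times Y\to Z\times W, \]
for some continuous map $\theta$. The homomorphism problem is to decide
which maps $\theta$ occur.

For group algebras the corresponding problem has a classical solution.
Beurling and Helson~\cite{bh} showed that the power bounded unimodular
elements of the Fourier--Stieltjes algebra of $\bR$ are constant
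multiples of characters. Cohen~\cite{cohen} proved that homomorphisms of
abelian group algebras are induced by piecewise affine maps. His theorem
was extended to completely bounded homomorphisms of Fourier algebras of
amenable groups by Ilie and Spronk~\cite{ilie-spronk}, and power bounded
elements were studied further in~\cite{schreiber,klu}. Homomorphisms of
tensor algebras have also been studied for over fifty years; see
Saeki~\cite{saeki} and, for background, \cite[Chapter~11]{graham-mcgehee}.
To our knowledge, however, no analogue of Cohen's theorem valid for all
spaces and all norms has been available.

The obvious examples are the maps for which each of $\alpha$ and $\beta$
depends on only one of the variables $x$ and $y$. There are others. If
$X=\bN\cup\{\infty\}$, then permuting the diagonal points $(n,n)$ and
fixing all other points gives an automorphism of $V(X,X)$; see
Remark~\ref{rk:diagonal}. To describe the general case we need the
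following notions, which involve no topology.

\begin{defn}
Let $X$ and $Y$ be non-empty sets. A subset of $X\times Y$ is
\emph{blocky} if it has the form $\{(x,y)\colon f(x)=g(y)\}$ for some
maps $f$ and $g$ into a common set. We write $\cB(X,Y)$ for the Boolean
algebra generated by the blocky sets. Let $\alpha$ be a map defined on
$X\times Y$, and let $E\subseteq X\times Y$.
\begin{enumerate}
\item $\alpha$ is \emph{univariate} on $E$ if its restriction to $E$ is
  a function of $x$ alone or a function of $y$ alone.
\item If $\alpha$ takes values in an abelian group $G$, then it is
  \emph{split} on $E$ if there are $a\colon X\to G$ and $b\colon Y\to G$
  with $\alpha(x,y)=a(x)+b(y)$ for all $(x,y)\in E$. For the circle
  group $\bT$ we write this as $a(x)b(y)$.
\end{enumerate}
We say that $\alpha$ is \emph{piecewise} univariate, or \emph{piecewise}
split, if it has the property in question on each set of a finite
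partition of $X\times Y$ into members of $\cB(X,Y)$.
\end{defn}

Our main result solves the homomorphism problem.

\begin{thm}\label{thm:hom}
Let $X,Y,Z,W$ be non-empty compact Hausdorff spaces. The unital
homomorphisms $V(Z,W)\to V(X,Y)$ are precisely the maps
$F\mapsto F\circ(\alpha,\beta)$, where $\alpha\colon X\times Y\to Z$ and
$\beta\colon X\times Y\to W$ are continuous and piecewise univariate. An
arbitrary homomorphism is the product of a unital one with the indicator
function of a clopen subset of $X\times Y$.
\end{thm}

The proof goes through Schur multipliers. For a finite matrix $\phi$,
let $\sn\phi$ be the norm of entrywise multiplication by $\phi$ on
matrices with the operator norm. For $\phi\colon X\times Y\to\bC$, with
$X$ and $Y$ arbitrary, let $\sn\phi$ be the supremum of the norms of its
finite submatrices. We call $\phi$ a Schur multiplier if
$\sn\phi<\infty$. Products and powers of matrices are always taken
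entrywise.

\begin{thm}\label{thm:split}
Let $X$ and $Y$ be non-empty sets, let $G$ be a locally compact abelian
group and let $\alpha\colon X\times Y\to G$ be any map. Then
\[ \sup_{\chi\in\widehat G}\sn{\chi\circ\alpha}<\infty
   \iff \text{$\alpha$ is piecewise split.} \]
The number of pieces can be bounded in terms of this supremum alone. In
particular, a matrix $\phi\colon X\times Y\to\bT$ has
$\sup_{n\ge1}\sn{\phi^n}<\infty$ if and only if it is piecewise of the
form $a(x)b(y)$.
\end{thm}

The case $G=\bZ/2\bZ$ says that the support of every idempotent Schur
multiplier lies in $\cB(X,Y)$. This was a long-standing question of
Katavolos and Paulsen~\cite{kp}. It was recently answered by Beke, Goh,
Hatami, Jaffe and Naylor~\cite{bghjn}, building on work of Goh and
Hatami~\cite{goh-hatami}, and we use both their theorem and their
splitting argument. As in Cohen's work, we pass from a map to its graph,
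which is an idempotent. The theorem of~\cite{bghjn} does not then finish
the proof, for three reasons. The decomposition of the graph must
respect the action of $G$. It may involve cosets of large subgroups,
which have to be eliminated. Finally, the resulting pieces need not be
open, closed or even Borel, so the sufficiency of the condition in
Theorem~\ref{thm:hom} needs a separate argument.

We will use two forms of Grothendieck's theorem;
see~\cite{pisier-book,pisier-survey}. First, a finite real matrix $\phi$
has $\sn\phi\le K$ if and only if there are vectors in a real Hilbert
space with
\begin{equation}\label{eq:factor}
  \phi(x,y)=\langle u_x,v_y\rangle,\qquad \|u_x\|\le1,\quad \|v_y\|\le K.
\end{equation}
Second, there is an absolute constant $\kappa$ such that, for compact
Hausdorff spaces $X$ and $Y$,
\begin{equation}\label{eq:GT}
  \sn F\le\|F\|_V\le\kappa\sn F\qquad\text{for all $F\in V(X,Y)$.}
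\end{equation}
Thus $V(X,Y)$ is the closure of the algebraic tensor product
$C(X)\otimes C(Y)$ in the norm $\sn\cdot$.
\medskip

Section~\ref{sec:blocky} collects the facts we need about blocky sets.
In Section~\ref{sec:invariant} we decompose integer matrices which are
invariant under a finite group, and in Section~\ref{sec:power} we apply
this to prove Theorem~\ref{thm:split}. Section~\ref{sec:boolean}
characterises the piecewise univariate maps, and
Section~\ref{sec:varopoulos} contains the proof of
Theorem~\ref{thm:hom}. In Section~\ref{sec:connected} we show that on
connected spaces only the obvious examples occur.

\section{Blocky sets}\label{sec:blocky}

We write $1_E$ for the indicator function of a set $E$. The following
properties of $\sn\cdot$ are standard (see~\cite{pisier-book}), and we
will use them freely.

\begin{prop}
Let $\phi,\psi\colon X\times Y\to\bC$.
\begin{enumerate}
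\item $\|\phi\|_\infty\le\sn\phi$ and $\sn{\phi\psi}\le\sn\phi\sn\psi$.
\item The norm is unchanged by transposition and by complex conjugation.
\item If $\phi(x,y)=a(x)b(y)$, then $\sn\phi=\|a\|_\infty\|b\|_\infty$.
\item $\sn{\phi\circ(\xi\times\eta)}\le\sn\phi$ for any maps
  $\xi\colon X'\to X$ and $\eta\colon Y'\to Y$.
\item For each $K$, the set $\{\phi\colon\sn\phi\le K\}$ is closed under
  pointwise limits.
\end{enumerate}
\end{prop}

The set $X\times Y$ is blocky, and so is the intersection of two blocky
sets. A blocky set $B$ has $\sn{1_B}\le1$, by~(4) applied to an identity
matrix. It follows that $\sn{1_E}<\infty$ for every $E\in\cB(X,Y)$. The
converse is the theorem mentioned in the introduction.

\begin{thm}[{\cite[Theorem~1.1]{bghjn}}]\label{thm:idem}
For every $K$ there is an integer $L$ with the following property. If
$E\subseteq X\times Y$ and $\sn{1_E}\le K$, then
$1_E=\sum_{i=1}^L\pm1_{B_i}$ for some blocky sets $B_i$. In particular,
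$E\in\cB(X,Y)$.
\end{thm}

\begin{rk}
In~\cite{bghjn} the sets $X$ and $Y$ are finite or countable. The
general case follows from the finite one by Tychonoff's theorem. Indeed,
a set is blocky if and only if it meets no $2\times2$ rectangle in
exactly three points, and this is a closed condition on
$\{0,1\}^{X\times Y}$.
\end{rk}

Consequently, to show that a map is piecewise split or piecewise
univariate, it is enough to \emph{cover} $X\times Y$ by finitely many
sets $E$ with $\sn{1_E}<\infty$ on which the map has the required form.
Such sets lie in $\cB(X,Y)$, and we can make them disjoint within this
algebra.

We view $E\subseteq X\times Y$ as the edge set of a bipartite graph. If
$\alpha$ takes values in an abelian group, then its \emph{sum around}
the cycle $x_1,y_1,\dots,x_k,y_k$ is
\[ \sum_{i=1}^k\big(\alpha(x_i,y_i)-\alpha(x_{i+1},y_i)\big),
   \qquad\text{where $x_{k+1}=x_1$.} \]
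Cycles are understood to have distinct vertices.

\begin{lem}\label{lem:cycles}
The map $\alpha$ is split on $E$ if and only if its sum around every
cycle in $E$ is zero.
\end{lem}
\begin{proof}
Necessity is clear. For sufficiency, choose a spanning tree in each
component of the graph, and solve $a(x)+b(y)=\alpha(x,y)$ along its
edges, starting from a root. Every other edge of $E$ completes a cycle
with edges of a tree, so the equation holds on that edge too.
\end{proof}

\section{Invariant decompositions}\label{sec:invariant}

Let $R$ be a finite set, and let $(u_r)_{r\in R}$ be vectors of norm at
most $1$ in a real Hilbert space. We say that $d\in\bZ^R$ is
\emph{$(t,\epsilon)$-represented} if there is a vector $h$ with
\[ \|h\|^2\le t\quad\text{and}\quad
   |d(r)-\langle u_r,h\rangle|\le\epsilon\quad\text{for all $r\in R$.} \]
The next lemma is a version of the key lemma of~\cite{bghjn}. We include
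the proof, which is theirs, in the form that we need.

\begin{lem}\label{lem:key}
For $t>0$ and $0<\epsilon\le1/4$ there is a number $M=M(t,\epsilon)$
with the following property. Suppose that $\cS$ is a set of
$(t,\epsilon)$-represented vectors, and that more than $M$ of them are
non-zero at some $r_0\in R$. Then some member of $\cS$ is the sum of two
$(t-\frac1{16},3\epsilon)$-represented vectors.
\end{lem}
\begin{proof}
Let $B=\sqrt t+1$, $\eta=\epsilon/(2B)$ and $M=4((2B+1)/\eta)^{16t}$.
Choose a representing vector $h_d$ for each $d\in\cS$, and note that
$|d(r)|\le B$ for all $r$. Start with a subset $\cS'\subseteq\cS$ of size
greater than $M/2$ on which $d(r_0)$ is non-zero and of constant sign.

Suppose that, for some $r$, no value of $d(r)$ is shared by a proportion
at least $1-\eta$ of $\cS'$. Then there are two different values, each
shared by a proportion at least $\eta/(2B+1)$. Applying
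$\langle u_r,\cdot\rangle$, we see that the convex hulls of the two
corresponding sets of vectors $h_d$ are at distance at least
$1-2\epsilon\ge1/2$. Let $z$ be the point of least norm in the convex
hull of $\{h_d\colon d\in\cS'\}$. Every point $w$ of this hull has
$\|w\|^2\ge\|z\|^2+\|w-z\|^2$, and one of the two smaller hulls is at
distance at least $1/4$ from $z$. Replace $\cS'$ by the corresponding
subset. This increases the squared distance from the origin to the hull
by at least $1/16$, so it can be done at most $16t$ times.

When the process stops, we have $|\cS'|\ge2$, and for each $r$ there is
an integer $d'(r)$ which equals $d(r)$ for a proportion at least
$1-\eta$ of $\cS'$. Let $h'$ be the average of $h_d$ over $d\in\cS'$.
Then
\[ |d'(r)-\langle u_r,h'\rangle|\le\epsilon+2B\eta=2\epsilon. \]
Distinct $d,e\in\cS'$ have $\|h_d-h_e\|\ge1/2$, so
$\|\frac12(h_d+h_e)\|^2\le t-\frac1{16}$. Since $h'$ is an average of
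such midpoints, $\|h'\|^2\le t-\frac1{16}$. We also have
$\|h'\|\ge|\langle u_{r_0},h'\rangle|\ge1/2$.

The numbers $\langle h_d-h',h'\rangle$ have average zero, so one of them
is non-negative. For this $d$,
\[ \|h_d-h'\|^2\le\|h_d\|^2-\|h'\|^2\le t-\tfrac14. \]
Hence $h'$ and $h_d-h'$ represent $d'$ and $d-d'$ as required.
\end{proof}

Carenini observed that this lemma can be used equivariantly; see the
account in~\cite[Section~4]{bghjn}. We obtain the invariance we need by
making no choices at all.

\begin{prop}\label{prop:dictionary}
For every $K\ge1$ there is an integer $L$ with the following property.
Let a finite group $G$ act on finite sets $R$ and $C$, and let
$A\colon R\times C\to\bZ$ be a $G$-invariant matrix with $\sn A\le K$.
Then there is a $G$-invariant set $\cD\subseteq\bZ^R$ such that
\begin{enumerate}
\item every column of $A$ is a sum of at most $L$ members of $\cD$, with
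  repetitions allowed; and
\item for each $r\in R$, at most $L$ members of $\cD$ are non-zero
  at~$r$.
\end{enumerate}
\end{prop}
\begin{proof}
Factorise $A$ as in~\eqref{eq:factor}. Replace $u_r$ by
$|G|^{-1/2}(u_{gr})_{g\in G}$ and $v_c$ by $|G|^{-1/2}(v_{gc})_{g\in G}$.
Since $A$ is invariant, this is again a factorisation of $A$ with the
same bounds. For each $k\in G$, a permutation of the summands is now an
orthogonal operator sending $u_r$ to $u_{kr}$ for all $r$. Hence the set
of $(t,\epsilon)$-represented vectors is $G$-invariant.

Let $J=\lceil16K^2\rceil$. For $0\le j\le J$, put $t_j=(J-j)/16$ and
$\epsilon_j=3^{j-J}/4$, and let $\cI_j$ be the set of
$(t_j,\epsilon_j)$-represented vectors. The columns of $A$ lie in
$\cI_0$, and $\cI_J=\{0\}$. Define
\[ \cD_j=\cI_j\setminus(\cI_{j+1}+\cI_{j+1})\quad(0\le j<J),\qquad
   \cD=\bigcup_{j<J}\cD_j. \]
These sets are $G$-invariant. By downward induction, each member of
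$\cI_j$ is a sum of at most $2^{J-j}$ members of $\cD$. By
Lemma~\ref{lem:key}, at most $M(t_j,\epsilon_j)$ members of $\cD_j$ are
non-zero at any given $r$. So any $L\ge2^J+\sum_{j<J}M(t_j,\epsilon_j)$
will do.
\end{proof}

\section{Power bounded Schur multipliers}\label{sec:power}

We now prove Theorem~\ref{thm:split}. The following lemma is what allows
us to discard large subgroups.

\begin{lem}\label{lem:periodic}
For every integer $L\ge1$ there is an integer $T$ with the following
property. Let $G$ be a finite abelian group, let $s_*\in G$, and suppose
that
\[ 1_{\{s_*\}}=f_1+\dots+f_m,\qquad m\le L, \]
where each $f_i\colon G\to\bZ$ is invariant under a subgroup $\Lambda_i$
and has $|\supp f_i|\le L|\Lambda_i|$. Then there is an index $i$ with
$|\Lambda_i|\le T$ and $f_i(s_*)\ne0$.
\end{lem}
\begin{proof}
Let $T_0=1$ and $T_{k+1}=2^L(L^2T_k+1)$, and put $T=T_L$. For some $k$
with $0\le k\le L$, the interval $(T_k,T_{k+1}]$ contains none of the
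numbers $|\Lambda_i|$. Let $I=\{i\colon|\Lambda_i|>T_{k+1}\}$, and
consider
\[ g=\sum_{i\in I}f_i=1_{\{s_*\}}-\sum_{i\notin I}f_i. \]
The second expression shows that $|\supp g|\le L^2T_k+1$.

We claim that $g(s_*)=0$. Choose elements $h_i\in\Lambda_i$ for
$i\in I$, one at a time, so that
\[ s_*+\sum_{i\in I'}h_i\notin\supp g
   \qquad\text{for every non-empty $I'\subseteq I$.} \]
This is possible, since at each step at most
$2^L|\supp g|\le T_{k+1}$ elements are excluded. We then have
\[ g(s_*)=\sum_{I'\subseteq I}(-1)^{|I'|}\,
   g\Big(s_*+\sum_{i\in I'}h_i\Big). \]
For each $i\in I$, this alternating sum vanishes when $g$ is replaced by
$f_i$, because $f_i$ has period $h_i$. So it vanishes for $g$, proving
the claim. Hence $\sum_{i\notin I}f_i(s_*)=1$, and every $i\notin I$ has
$|\Lambda_i|\le T_k\le T$.
\end{proof}

\begin{prop}\label{prop:cover}
For every $K\ge1$ there is an integer $N$ with the following property.
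Let $G$ be a discrete abelian group, and suppose that
$\alpha\colon X\times Y\to G$ has $\sn{\chi\circ\alpha}\le K$ for every
character $\chi$ of $G$. Then $X\times Y$ is covered by $N$ sets $E$,
each with $\sn{1_E}\le K$, on each of which $\alpha$ is split.
\end{prop}
\begin{proof}
Suppose first that $X$, $Y$ and $G$ are finite. Consider the matrix with
rows indexed by $X\times G$ and columns by $Y\times G$ given by
\[ A\big((x,s),(y,t)\big)
   =\frac1{|G|}\sum_{\chi\in\widehat G}
     \overline{\chi(s)}\,\chi(\alpha(x,y))\,\chi(t)
   =\begin{cases}1&\text{if $s=\alpha(x,y)+t$,}\\
                 0&\text{otherwise.}\end{cases} \]
It has $\sn A\le K$, and it is invariant under simultaneous translation
of $s$ and $t$. Take $L$ and $\cD$ from
Proposition~\ref{prop:dictionary}, and take $T$ from
Lemma~\ref{lem:periodic}.

For $d\in\cD$ and $s\in G$, write $d^s(x,s')=d(x,s'+s)$, and let
$\Lambda(d)=\{s\colon d^s=d\}$. Choose a set $\cD_*$ of representatives
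for the $G$-orbits in $\cD$. Fix $x\in X$. If $d\in\cD_*$ and
$d(x,s)\ne0$, then $d^s$ is a member of $\cD$ which is non-zero at
$(x,0)$. There are at most $L$ such members, and each determines $d$ and
the coset $s+\Lambda(d)$. Therefore
\begin{equation}\label{eq:support}
  |\supp d(x,\cdot)|\le L|\Lambda(d)|\qquad\text{for all $d\in\cD_*$,}
\end{equation}
and the set
\[ P(x)=\{s\in G\colon d(x,s)\ne0\text{ for some $d\in\cD_*$ with
   $|\Lambda(d)|\le T$}\} \]
has at most $LT$ elements.

Now fix $y\in Y$, and write the column of $A$ indexed by $(y,0)$ as a
sum of $m\le L$ members of $\cD$. This gives $d_1,\dots,d_m\in\cD_*$ and
$b_1(y),\dots,b_m(y)\in G$, depending only on $y$, such that
\[ 1_{\{\alpha(x,y)\}}(s)=\sum_{j=1}^m d_j\big(x,s-b_j(y)\big)
   \qquad\text{for all $x\in X$ and $s\in G$.} \]
By~\eqref{eq:support} and Lemma~\ref{lem:periodic}, for each $x$ there
is an index $j$ with $\alpha(x,y)-b_j(y)\in P(x)$.

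Padding these lists with arbitrary elements, we obtain maps
$a_1,\dots,a_{LT}\colon X\to G$ and $b_1,\dots,b_L\colon Y\to G$ such
that the $N=L^2T$ sets
\[ E_{ij}=\{(x,y)\colon\alpha(x,y)=a_i(x)+b_j(y)\} \]
cover $X\times Y$. Since
$1_{E_{ij}}(x,y)=A\big((x,a_i(x)),(y,-b_j(y))\big)$, we have
$\sn{1_{E_{ij}}}\le K$. This settles the finite case.

Next, let $X$ and $Y$ be finite and let $G$ be arbitrary. Characters of
subgroups extend to $G$, so we may assume that $G$ is generated by the
values of $\alpha$. It is then residually finite. There are finitely
many cycles in $X\times Y$, so there is a homomorphism $\pi$ of $G$ onto
a finite group which kills none of the non-zero sums of $\alpha$ around
cycles. The first case applies to $\pi\circ\alpha$. By
Lemma~\ref{lem:cycles}, $\alpha$ is split on every set on which
$\pi\circ\alpha$ is split.

Finally, let $X$ and $Y$ be arbitrary. By Lemma~\ref{lem:cycles}, the
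conclusion holds for a given $N$-tuple of subsets of $X\times Y$ if and
only if it holds for their intersections with every finite rectangle.
Each finite rectangle thus imposes a closed condition on the compact
space $(\{0,1\}^{X\times Y})^N$. We have shown that any finitely many of
these conditions can be satisfied together, so all of them can.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Suppose that $\sn{\chi\circ\alpha}\le K$ for all $\chi\in\widehat G$. By
Kronecker's theorem~\cite[Section~1.8]{rudin}, every character of the
underlying discrete group is a pointwise limit of continuous characters.
So the same bound holds for all of these characters. Now apply
Proposition~\ref{prop:cover} and Theorem~\ref{thm:idem}.

Conversely, suppose that $\alpha(x,y)=a_i(x)+b_i(y)$ on the sets $E_i$
of a finite partition into members of $\cB(X,Y)$. Then
\[ \chi(\alpha(x,y))=\sum_i1_{E_i}(x,y)\,\chi(a_i(x))\,\chi(b_i(y)), \]
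so $\sn{\chi\circ\alpha}\le\sum_i\sn{1_{E_i}}$ for every $\chi$. For the
last assertion take $G=\bT$, and note that
$\sn{\phi^{-n}}=\sn{\phi^n}$.
\end{proof}

\begin{cor}\label{cor:peripheral}
Let $X$ and $Y$ be non-empty sets.
\begin{enumerate}
\item If $\phi\colon X\times Y\to\bC$ has
  $\sup_{n\ge1}\sn{\phi^n}<\infty$, then the set $E$ on which $|\phi|=1$
  is a finite disjoint union of members of $\cB(X,Y)$, on each of which
  $\phi$ has the form $a(x)b(y)$ with $a$ and $b$ unimodular.
\item A map $\psi\colon X\times Y\to\bR$ has
  $\sup_{t\in\bR}\sn{e^{it\psi}}<\infty$ if and only if it is piecewise
  of the form $a(x)+b(y)$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) We have $|\phi|\le1$, so $1_E$ is the pointwise limit of the bounded
sequence $\phi^n\overline{\phi}{}^{\,n}$. Hence $E\in\cB(X,Y)$. The
unimodular matrix $\phi1_E+(1-1_E)$ has $n$th power
$\phi^n1_E+(1-1_E)$, so Theorem~\ref{thm:split} applies to it.

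(2) Take $G=\bR$ in Theorem~\ref{thm:split}.
\end{proof}

\begin{rk}
No structure of this kind can be expected off the set $E$, since every
Schur multiplier of norm less than $1$ is power bounded.
\end{rk}

\begin{ques}
The bound on $N$ given by this proof grows very quickly with $K$. What
is the correct order of growth?
\end{ques}

\section{Bounded Boolean algebras of Schur idempotents}\label{sec:boolean}

A map $\alpha\colon X\times Y\to Z$ partitions $X\times Y$ into its
fibres, and the unions of these fibres form a Boolean algebra. We now
determine when this algebra is bounded in the Schur multiplier norm.

\begin{thm}\label{thm:univariate}
Let $X$, $Y$ and $Z$ be non-empty sets. For a map
$\alpha\colon X\times Y\to Z$, the following are equivalent:
\begin{enumerate}
\item $\sup\{\sn{1_{\alpha^{-1}(S)}}\colon S\subseteq Z\}<\infty$;
\item $\sup\{\sn{h\circ\alpha}\colon h\in\bT^Z\}<\infty$;
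\item $\alpha$ is piecewise univariate.
\end{enumerate}
\end{thm}
\begin{proof}
If $\alpha$ is univariate on each set $E_i$ of a finite partition into
members of $\cB(X,Y)$, then
\begin{equation}\label{eq:easy}
  \sn{h\circ\alpha}\le\|h\|_\infty\sum_i\sn{1_{E_i}}
\end{equation}
for every bounded function $h$ on $Z$. So (3) implies~(1). On a finite
set, a function with values in $[0,1]$ is a convex combination of
indicator functions. Splitting $h$ into four non-negative parts, we see
that (1) implies~(2).

Suppose that (2) holds, and let $K$ be the supremum. Let $G$ be the free
abelian group with basis $(e_z)_{z\in Z}$. Its characters correspond to
the functions $h\colon Z\to\bT$, so by Theorem~\ref{thm:split} the map
$(x,y)\mapsto e_{\alpha(x,y)}$ is piecewise split. After refining the
partition, we may assume that each piece has the form
\[ E=\{(x,y)\colon f_0(x)=g_0(y)\text{ and }f_k(x)\ne g_k(y)
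   \text{ for $1\le k\le L$}\}. \]
Fix such a piece, and write $e_{\alpha(x,y)}=a(x)+b(y)$ on $E$. We claim
that there are maps $c_1,\dots,c_{2^L}\colon X\to Z$ and
$c\colon Y\to Z$ with
\begin{equation}\label{eq:lists}
  \alpha(x,y)\in\{c_1(x),\dots,c_{2^L}(x),c(y)\}
  \qquad\text{for all $(x,y)\in E$.}
\end{equation}

To prove this we use the linear algebra method for finding
representative subfamilies, which goes back to Lov\'asz~\cite{lovasz}.
Regard the values of the maps $f_k$ and $g_k$ as elements of a
sufficiently large field, and put
\[ p_x(t_1,\dots,t_L)=\prod_{k=1}^L(f_k(x)-t_k). \]
These polynomials lie in a vector space of dimension $2^L$. For
$x\in X$, let
\[ X_x=\{x'\in X\colon f_0(x')=f_0(x)\text{ and }a(x')\ne a(x)\}. \]
Choose $X_x'\subseteq X_x$ with $|X_x'|\le2^L$ so that the polynomials
$p_{x'}$ for $x'\in X_x'$ have the same span as those for $x'\in X_x$.

Let $(x,y)\in E$. For $x'\in X_x$, we have $(x',y)\in E$ if and only if
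$p_{x'}(g_1(y),\dots,g_L(y))\ne0$. So if this holds for some
$x'\in X_x$, then it holds for some $x'\in X_x'$. In that case
\[ e_{\alpha(x,y)}-e_{\alpha(x',y)}=a(x)-a(x')\ne0, \]
and $\alpha(x,y)$ is the unique index at which $a(x)-a(x')$ has a
positive coefficient. This leaves at most $2^L$ possibilities for
$\alpha(x,y)$, depending only on $x$, and we list them as
$c_1(x),\dots,c_{2^L}(x)$. Otherwise, every $x'$ with $(x',y)\in E$ has
$a(x')=a(x)$. Then $\alpha(\cdot,y)$ is constant on
$\{x'\colon(x',y)\in E\}$, and we let $c(y)$ be its value there.
Defining the remaining values arbitrarily, we obtain~\eqref{eq:lists}.

Finally, choose $h\colon Z\to\{-1,1\}$ with independent uniformly random
signs. The indicator function of the set $\{\alpha(x,y)=c_j(x)\}$ is the
expectation of $h(\alpha(x,y))h(c_j(x))$, so it has norm at most $K$.
The same applies to the set $\{\alpha(x,y)=c(y)\}$. As $E$ varies, we
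get finitely many such sets covering $X\times Y$, and $\alpha$ is
univariate on each. By Theorem~\ref{thm:idem}, this proves~(3).
\end{proof}

In particular, we can identify the changes of variable which preserve
Schur multipliers.

\begin{cor}
Let $\theta=(\alpha,\beta)\colon X\times Y\to Z\times W$ be a map of
non-empty sets. Then $\phi\circ\theta$ is a Schur multiplier for every
Schur multiplier $\phi$ on $Z\times W$ if and only if $\alpha$ and
$\beta$ are piecewise univariate.
\end{cor}
\begin{proof}
If composition with $\theta$ preserves Schur multipliers, then it is
bounded, by the closed graph theorem. Applying it to unimodular
functions of one variable gives condition~(2) of
Theorem~\ref{thm:univariate} for $\alpha$ and for $\beta$.

Conversely, take a common refinement of the partitions for $\alpha$ and
$\beta$. On each piece, $\phi\circ\theta$ agrees with a bounded function
of one variable, or with a function of the form $\phi(\xi(x),\eta(y))$
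or $\phi(\eta(y),\xi(x))$. All of these are Schur multipliers.
\end{proof}

\section{Homomorphisms of Varopoulos algebras}\label{sec:varopoulos}

From now on, $X$ and $Y$ are non-empty compact Hausdorff spaces. A
continuous Schur multiplier need not belong to $V(X,Y)$
\cite[Chapter~11]{graham-mcgehee}. We show that this difficulty does not
arise for the functions considered above. In the next result, the pieces
and the functions $a$ and $b$ are not assumed to have any regularity.

\begin{prop}\label{prop:membership}
If $u\colon X\times Y\to\bT$ is continuous and piecewise split, then
$u\in V(X,Y)$.
\end{prop}
\begin{proof}
Let $E_1,\dots,E_N$ be the pieces, and let $C=\max_i\sn{1_{E_i}}$, so
that $\sn u\le NC$. Fix $\delta>0$. Since points are sets of synthesis
for the Wiener algebra~\cite[Section~2.6]{rudin}, there are $\epsilon>0$
and a function $k(z)=\sum_{n\in\bZ}\gamma_nz^n$ on $\bT$ such that
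\[ \sum_n|\gamma_n|\le\delta\qquad\text{and}\qquad
   k(z)=z-1\ \text{ whenever $|z-1|\le\epsilon$.} \]
By compactness, there are finite covers $(U_p)$ of $X$ and $(U'_q)$ of
$Y$ by non-empty open sets such that $u$ varies by at most $\epsilon$ on
each $U_p\times U'_q$. Choose points $x_p\in U_p$ and $y_q\in U'_q$, and
subordinate partitions of unity $(\rho_p)$ and $(\sigma_q)$. Put
\[ F(x,y)=\sum_{p,q}\rho_p(x)\sigma_q(y)u(x_p,y_q). \]
Then $F\in C(X)\otimes C(Y)$. We will show that
$\sn{u-F}\le N^3C^3\delta$. As $\delta$ is arbitrary, the result then
follows from~\eqref{eq:GT}.

It suffices to prove the estimate on a finite rectangle $X_0\times Y_0$.
Choose random maps $\xi\colon X_0\to X$ and $\eta\colon Y_0\to Y$ by
independently setting $\xi(x)=x_p$ with probability $\rho_p(x)$ and
$\eta(y)=y_q$ with probability $\sigma_q(y)$. On $X_0\times Y_0$, the
function $F$ is the expectation of $u'=u\circ(\xi\times\eta)$. So it is
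enough to estimate $\sn{u-u'}$ for each outcome of positive probability.

For such an outcome, $w=u\overline{u'}$ satisfies $|w-1|\le\epsilon$, so
$w-1=k\circ w$. The $N^2$ sets $E_i\cap(\xi\times\eta)^{-1}(E_j)$
partition $X_0\times Y_0$, and their indicator functions have norm at
most $C^2$. On each of them $w(x,y)=a(x)b(y)$ for some unimodular $a$
and $b$, and hence
\[ w(x,y)-1=\sum_n\gamma_n\,a(x)^nb(y)^n. \]
The right-hand side has norm at most $\delta$. Therefore
$\sn{w-1}\le N^2C^2\delta$, and
\[ \sn{u-u'}=\sn{u'(w-1)}\le N^3C^3\delta. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Let $\Phi\colon V(Z,W)\to V(X,Y)$ be a unital homomorphism, induced by
the continuous map $(\alpha,\beta)$. For $h\in C(Z)$ we have
\[ \sn{h\circ\alpha}\le\|\Phi(h\otimes1)\|_V\le\|\Phi\|\,\|h\|_\infty. \]
On any finite subset of $Z$, an arbitrary function $Z\to\bT$ agrees with
a continuous function of supremum norm at most $1$. So $\alpha$
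satisfies condition~(2) of Theorem~\ref{thm:univariate}, and it is
piecewise univariate. The same argument applies to $\beta$.

Conversely, let $\alpha$ and $\beta$ be continuous and piecewise
univariate. If $h\colon Z\to\bT$ is continuous, then $h\circ\alpha$ is
continuous and piecewise split, so it lies in $V(X,Y)$ by
Proposition~\ref{prop:membership}. Such functions $h$ span $C(Z)$. Hence
$h\mapsto h\circ\alpha$ is a homomorphism $C(Z)\to V(X,Y)$, and it is
bounded by~\eqref{eq:easy} and~\eqref{eq:GT}. Similarly, $\beta$ induces
a bounded homomorphism $C(W)\to V(X,Y)$. By the universal property of
the projective tensor product, $h\otimes h'\mapsto
(h\circ\alpha)(h'\circ\beta)$ extends to a bounded map on $V(Z,W)$, and
this is composition with $(\alpha,\beta)$.

If $\Phi$ is not unital, then $\Phi(1)=1_\Omega$ for some clopen set
$\Omega\subseteq X\times Y$. Fix $(z,w)\in Z\times W$. The map
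$\Psi(F)=\Phi(F)+F(z,w)(1-1_\Omega)$ is a unital homomorphism, and
$\Phi=1_\Omega\Psi$. Every such product is a homomorphism into
$V(X,Y)$, since a clopen subset of $X\times Y$ is a finite disjoint
union of clopen rectangles.
\end{proof}

\begin{rk}\label{rk:diagonal}
The pieces in Theorem~\ref{thm:hom} cannot be taken to be rectangles,
even for automorphisms. Let $X=\bN\cup\{\infty\}$, and let $\tau$ be a
permutation of $\bN$ without fixed points. Define $\theta=(\alpha,\beta)$
to send $(n,n)$ to $(\tau(n),\tau(n))$ for $n\in\bN$, and to fix every
other point of $X\times X$. This is a homeomorphism. The diagonal of
$\bN\times\bN$ is blocky, so the coordinates of $\theta$ and of
$\theta^{-1}$ are piecewise univariate. Hence $\theta$ induces an
automorphism of $V(X,X)$. However, $\alpha$ is not univariate on any
rectangle containing three points $(n,n)$ with $n\in\bN$.
\end{rk}

For a compact abelian group $G$, let $A(G)$ be the algebra of absolutely
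convergent Fourier series on $G$. Varopoulos~\cite{varopoulos} embedded
$A(G)$ in $V(G,G)$ by composing with the map $(x,y)\mapsto x+y$. Every
unital homomorphism of $A(G)$ into a Varopoulos algebra is piecewise of
this type.

\begin{cor}\label{cor:fourier}
Let $G$ be a compact abelian group. The unital homomorphisms
$A(G)\to V(X,Y)$ are precisely the maps $f\mapsto f\circ\alpha$, where
$\alpha\colon X\times Y\to G$ is continuous and piecewise split. In
particular, the unimodular power bounded elements of $V(X,Y)$ are
precisely the continuous piecewise split maps $X\times Y\to\bT$.
\end{cor}
\begin{proof}
Every unital homomorphism is induced by a continuous map $\alpha$. Since
$A(G)\cong\ell^1(\widehat G)$, a continuous map $\alpha$ induces a
homomorphism if and only if the functions $\chi\circ\alpha$, for
$\chi\in\widehat G$, form a bounded subset of $V(X,Y)$. Now use
Theorem~\ref{thm:split}, Proposition~\ref{prop:membership}
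and~\eqref{eq:GT}. The last assertion is the case $G=\bT$.
\end{proof}

\section{Connected spaces}\label{sec:connected}

In the theorem of Beurling and Helson, connectedness leaves room for
only one piece. The same is true here, although the pieces are not open
and a different argument is needed.

\begin{thm}\label{thm:connected}
Let $X$ and $Y$ be connected compact Hausdorff spaces. If
$u\colon X\times Y\to\bT$ is continuous and
$\sup_{n\ge1}\sn{u^n}<\infty$, then $u(x,y)=a(x)b(y)$ for some
continuous unimodular functions $a$ and $b$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:split}, we have $u(x,y)=a_i(x)b_i(y)$ on the sets
$E_1,\dots,E_N$ of a partition of $X\times Y$. These sets lie in the
Boolean algebra generated by finitely many blocky sets
\[ B_k=\{(x,y)\colon f_k(x)=g_k(y)\},\qquad 1\le k\le L. \]
Fix $y_0\in Y$, and consider the continuous map $X\to C(Y)$ given by
$x\mapsto u(x,\cdot)/u(x,y_0)$. We must show that it is constant.

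Suppose not. Its image is then a connected metric space with more than
one point, so there is an uncountable set $X_1\subseteq X$ on which the
map is injective. Any function on an uncountable set is constant or
injective on some uncountable subset. So we may assume that each $f_k$
is constant or injective on $X_1$. Choose an uncountable family of
disjoint pairs $p=\{x,x'\}$ from $X_1$.

For such a pair, the function $w_p=u(x,\cdot)/u(x',\cdot)$ is continuous
and non-constant. As $Y$ is connected, it takes infinitely many values.
Hence the set
\[ O_p=\{y\in Y\colon w_p(y)\ne a_i(x)/a_i(x')
   \text{ for all $1\le i\le N$}\} \]
is non-empty. If $y\in O_p$, then $(x,y)$ and $(x',y)$ lie in different
pieces, so some $B_k$ contains exactly one of them. For this $k$, the
map $f_k$ is injective on $X_1$, and $g_k(y)\in\{f_k(x),f_k(x')\}$. Since
the pairs are disjoint, it follows that each $y$ belongs to $O_p$ for at
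most $L$ pairs $p$.

The set $\{u(\cdot,y)\colon y\in Y\}$ is compact in $C(X)$. Choose a
countable set $Y_1\subseteq Y$ giving a dense subset of it. Membership
of $y$ in $O_p$ is an open condition on the function $u(\cdot,y)$, so
every $O_p$ meets $Y_1$. There are therefore only countably many pairs
$p$, which is a contradiction.
\end{proof}

\begin{cor}
Let $X$ and $Y$ be connected compact Hausdorff spaces, and let $Z$ and
$W$ be non-empty compact Hausdorff spaces.
\begin{enumerate}
\item Every non-zero homomorphism $V(Z,W)\to V(X,Y)$ is induced by a map
  $(\alpha,\beta)$ in which each of $\alpha$ and $\beta$ depends on only
  one variable.
\item If $X$ and $Y$ each have more than one point, then $V(Z,W)$ and
  $V(X,Y)$ are isomorphic as algebras if and only if $Z$ and $W$ are
  homeomorphic to $X$ and $Y$, in some order.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Since $X\times Y$ is connected, the homomorphism is unital. For
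every continuous $h\colon Z\to\bT$, Theorem~\ref{thm:connected} applies
to $h\circ\alpha$. Such functions $h$ take arbitrary unimodular values
at finitely many given points. So for all $x,x'\in X$ and $y,y'\in Y$ we
have an equality of multisets
\[ \{\alpha(x,y),\alpha(x',y')\}=\{\alpha(x,y'),\alpha(x',y)\}. \]
It follows that if $\alpha(x,y)\ne\alpha(x',y)$, then $\alpha(x,\cdot)$
is constant.

Suppose that $\alpha$ is not a function of $y$ alone, so that
$\alpha(\cdot,y)$ is non-constant for some $y$. Then for every $x$ there
is $x'$ with $\alpha(x,y)\ne\alpha(x',y)$, and so $\alpha$ is a function
of $x$ alone. The same argument applies to $\beta$.

(2) An isomorphism is induced by a homeomorphism $(\alpha,\beta)$. Since
this map is injective, $\alpha$ and $\beta$ cannot both be functions of
the same variable. By~(1), it is therefore a product of two
homeomorphisms, possibly followed by the flip. The converse is clear.
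\end{proof}

\begin{ques}
Does Theorem~\ref{thm:split} have an analogue for measurable Schur
multipliers, that is, for normal bimodule maps over a masa with a
continuous part?
\end{ques}

\end{document}
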